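# A short proof of Voisin's surface decomposition theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

We work over $\mathbb C$. Let $X$ be a projective hyper-Kähler manifold of dimension $2n$, with symplectic form $\sigma$. It is *surface decomposable* if there are smooth projective surfaces $S_i$ with holomorphic 2-forms $\eta_i$, a smooth projective variety $\Gamma$, and generically finite surjective morphisms
$$\phi:\Gamma\to X,\qquad \psi=(\psi_i):\Gamma\to S_1\times\dots\times S_n,$$
such that $\phi^*\sigma=\sum\psi_i^*\eta_i$.

**Theorem** (Voisin [V1, Theorem 3.3]). *The following hyper-Kähler manifolds are surface decomposable:*

1. *the Fano varieties of lines of smooth cubic fourfolds* [BD];
2. *the smooth Debarre–Voisin fourfolds* [DV];
3. *the smooth double EPW sextics* [OG];
4. *the LLSvS eightfolds* [LLSvS];
5. *the LSV tenfolds* [LSV].

**The known proof.** I know of no proof of the whole theorem besides Voisin's. (Vial [Vi] later refined the notion to the level of Chow groups.) Her method combines a Lagrangian "triangle variety" in $X^3$ with a coisotropic subvariety, subject to the nonvanishing of an intersection number. Most of the work lies in cases 2 and 3.

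Case 2 rests on Bazhov's paper [Ba]. He constructs a rational equivalence between 9-cycles on a 20-fold, using a long analysis of boundaries in coordinates. He then applies Mumford's theorem and the Hodge theory of the 20-fold. Case 3 rests on the Iliev–Manivel description [IM] by conics on a Fano fourfold, and on liaison of elliptic sextics. In the arXiv text of [V1], its dimension and dominance checks are left to the reader.

**What is new.** We keep Voisin's idea of cutting a linear relation between symplectic forms by uniruled divisors. We replace the two hard cases by direct residue computations, which need no Chow groups and no Hodge theory of auxiliary varieties.

- In case 2, the symplectic form is a sum of two residues. The six residues attached to a triangle cancel in pairs (§3).
- In case 3, the symplectic forms at six collinear points of the sextic add up to the symplectic form at a point of the dual sextic (§4). No triangle variety is needed.
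- One closedness argument (Lemma 2) replaces the intersection-number criterion and all information about the rulings. In cases 1, 4 and 5 we use Voisin's constructions, with shorter verifications (§2).
- Surface decomposability specializes (§5). So the theorem holds for every smooth member of these families, whatever its Picard number.

Besides classical results and the basic descriptions of the five families, recalled where they are used, we need two published results. Both also enter the proof in [V1].

**(U)** Every projective hyper-Kähler fourfold of $K3^{[2]}$-type contains an ample effective divisor with uniruled components [CMP, main theorem, which has no exceptions for $n\le7$]. The fourfolds in cases 1–3 are of this type.

**(V)** If a smooth cubic fourfold contains no plane, its LLSvS eightfold is rationally dominated by the square of its variety of lines [V2, Proposition 4.8].

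**Conventions.** On a product, $\sigma_i$ is the pull-back of the symplectic form of the $i$-th factor. An identity between such forms *holds on* a subvariety $T$ if it holds on $T_{\rm reg}$. It then holds on every variety mapping to $T$, as one sees by lifting to a resolution of $T$ after a base change.

## 1. Moving hyperplanes to uniruled divisors

A *surface form* is the pull-back of a holomorphic 2-form by a rational map to a smooth projective surface. The first lemma is implicit in [V1, §3].

**Lemma 1.** *If $\phi:\Gamma\dashrightarrow X$ is dominant and $\phi^*\sigma$ is a sum of $n$ surface forms, then $X$ is surface decomposable.*

*Proof.* Make $\Gamma$ smooth and projective and all maps regular. Cut $\Gamma$ by general hyperplanes until $\phi$ is generically finite. The nonzero top form $\phi^*\sigma^n$ is a pull-back by $\psi$, so $\psi$ is generically finite and surjective. ∎

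**Lemma 2.** *Let $F_1,\dots,F_n$ be projective fourfolds of $K3^{[2]}$-type. Let $T\subset X\times\prod F_i$ be a closed subvariety on which $\sigma=\sum c_i\sigma_i$, with $c_i\in\mathbb C$. Suppose that, for any projective embeddings of the $F_i$, the general fibre $T_x$ meets $H_1\times\dots\times H_n$ for general hyperplane sections $H_i\subset F_i$. Then $X$ is surface decomposable.*

*Proof.* The condition that $T_x$ meet $\prod H_i$ is closed, so it holds for all $x$ and all $H_i$. Embed $F_i$ by a multiple of the divisor in (U), and take that multiple as $H_i$. We obtain uniruled prime divisors $D_i\subset F_i$ such that $T\cap(X\times\prod D_i)$ surjects onto $X$.

Each $D_i$ is the image of a smooth blow-up $\tilde D_i$ of some $S_i\times\mathbb P^1$. Every holomorphic 2-form on $\tilde D_i$ comes from the surface $S_i$. Apply Lemma 1 to a component, dominating $X$, of the preimage of $T$ in $X\times\prod\tilde D_i$. ∎

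**Corollary 3.** *For $n=2$, the hypothesis on $T_x$ holds if the general $T_x$ contains an irreducible surface $S$ whose projections to $F_1$ and $F_2$ are both nonconstant.*

*Proof.* If both images are curves, then $S$ is their product and meets $H_1\times H_2$. Otherwise one projection, say the first, is generically finite, and contracts only finitely many curves. A general $H_2$ then cuts out a curve on $S$ which is not contracted, and its image meets $H_1$. ∎

## 2. The three families attached to a cubic

Let $Y\subset\mathbb P^5$ be a smooth cubic and $F$ its variety of lines.

**Case 1.** By §5 we may assume that $Y$ contains no plane. Let $T\subset F^3$ be the set of triples such that $l_0+l_1+l_2$ is a plane section of $Y$.

By [BD], $\sigma$ is the image of a class in $H^{3,1}(Y)$ under the universal line. Over a resolution of $T$, the sum of the three universal lines is the restriction of a family of planes in $\mathbb P^5$. Its action therefore factors through $H^4(Y)\to H^6(\mathbb P^5)$, which kills $H^{3,1}(Y)$. Hence $\sigma_0+\sigma_1+\sigma_2=0$ on $T$.

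The planes through $l_0$ form a $\mathbb P^3$, and the residual conic is singular along at least a surface. The planes whose conic contains $l_0$ lie in every tangent hyperplane along $l_0$. They form at most a line, because the Gauss map is finite. Every other plane with singular conic $l_1+l_2$ is determined by $l_1$, and also by $l_2$. So Corollary 3 applies.

**Case 4.** Under the map in (V), the symplectic form pulls back to a holomorphic 2-form on $F\times F$, necessarily $c_1\sigma_1+c_2\sigma_2$. If $\Gamma\to F$ is a decomposition from case 1, this is a sum of four surface forms on $\Gamma\times\Gamma$. Apply Lemma 1.

**Case 5.** Let $B\subset(\mathbb P^5)^*$ parametrize the smooth hyperplane sections $Y_b$. The LSV tenfold $X$ compactifies the family $J\to B$ of their intermediate Jacobians, and the fibres $J_b$ are Lagrangian [LSV].

Let $m:J\times_BJ\to J$ be the addition. We claim that $\theta=m^*\sigma-\sigma_1-\sigma_2$ is zero. It vanishes on the fibres. Contracting it with a lift of a tangent vector to $B$ gives the form $m^*\alpha-\alpha_1-\alpha_2=0$ on $J_b\times J_b$, where $\alpha$ is a holomorphic 1-form on $J_b$. Thus $\theta$ comes from $B$. It vanishes on the zero section, because a rational map $\mathbb P^5\dashrightarrow X$ pulls $\sigma$ back to zero. This proves the claim.

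The pairs $(l,b)$ with $l\subset Y_b$ form an open subset of a $\mathbb P^3$-bundle over $F$. Hence the Abel–Jacobi map $u(l,b)=AJ_{Y_b}(3l-h^2)$, where $h$ is the hyperplane class, pulls $\sigma$ back to a multiple $c$ of the form of $F$. Let $T\subset X\times F^5$ be the closure of the set of points
$$\Big(\sum_{i=1}^5u(l_i,b),\ l_1,\dots,l_5\Big),\qquad l_i\subset Y_b .$$
By the claim, $\sigma=c\sum\sigma_i$ on $T$.

The lines of $Y_b$ form a smooth surface with Albanese variety $J_b$ [CG]. General hyperplane sections $H_i\subset F$ cut it in smooth curves $C_i$. By the Lefschetz theorem, the tangent directions of each $u(C_i)$ span the Lie algebra of $J_b$. Choosing one point on each curve, with independent tangent directions, shows that the sum map $C_1\times\dots\times C_5\to J_b$ is surjective. So Lemma 2 applies.

## 3. Debarre–Voisin fourfolds

Let $V=\mathbb C^{10}$, with a fixed volume form, and let $\lambda\in\Lambda^3V^*$ be general. The Debarre–Voisin fourfold is
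$$X=\{W\in Gr(6,V):\lambda|_W=0\}.$$
The hyperplane section of $Gr(3,V)$ defined by $\lambda$ is smooth, so no 3-dimensional subspace $U$ satisfies $\lambda(U,U,V)=0$.

### Triangles

Following [Ba], a *triangle* is a triple of 3-dimensional subspaces, with direct sum $V_9=A\oplus B\oplus C$, such that $A+B$, $B+C$ and $C+A$ belong to $X$. Equivalently, $\lambda|_{V_9}\in A^*\otimes B^*\otimes C^*$. This amounts to $84-27=57$ equations.

Choose $e\notin V_9$ and put $\mu=\lambda(e,\cdot,\cdot)|_{V_9}$. As in [Ba], consider the bilinear pairing
$$\beta_A:\mathrm{Hom}(A,B)\times\mathrm{Hom}(A,C)\to\Lambda^3A^*,\qquad \beta_A(f,g)=(1+f+g)^*\lambda .$$
Call the triangle *regular* if the following hold for $A$, and likewise for $B$ and $C$:

- (i) $\beta_A$ is nondegenerate;
- (ii) $\mu|_A\neq0$;
- (iii) for $0\ne a\in A$, the pairing $\lambda(a,\cdot,\cdot)$ on $B\times C$ has rank at least 2.

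These conditions are open. They hold for the 3-form obtained by identifying $A,B,C$ with $\mathbb C^3$, setting $\lambda(a,b,c)=\det(a,b,c)$, and taking $\mu$ general. Indeed, (i) then says that $\mathfrak{gl}_3$ acts faithfully on $\Lambda^2\mathbb C^3$.

A first-order deformation of $(A,B,C)$ consists of six linear maps such as $f:A\to B$, and of the component $\xi\in V_9^*$ along $e$. The linearized equations are
$$(\xi\wedge\mu)|_A=0,\qquad \lambda(fa,a',c)+\lambda(a,fa',c)=-(\xi\wedge\mu)(a,a',c)$$
for $a,a'\in A$ and $c\in C$, together with those obtained by permuting $A,B,C$. By (i), the equations of the second kind determine the six maps uniquely from $\xi$. By (ii), those of the first kind say that $\xi\in P_A\oplus P_B\oplus P_C$, for planes $P_A\subset A^*$, $P_B\subset B^*$, $P_C\subset C^*$.

So the 57 equations are independent at a regular triangle. By the implicit function theorem, a general $\lambda$ has regular triangles, and they form a smooth sixfold $T$.

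The deformation of $A+B$ has $e$-component $\xi|_{A+B}$. The kernel of the differential of this projection $T\to X$ therefore lies in $P_C$, and equals $P_C$ since $\dim X=4$. Thus each of the three projections is a submersion, and the other two immerse its fibres. By Corollary 3, applied to the closure of the image of $T$ in $X^3$, it remains to prove that $\sigma_0+\sigma_1+\sigma_2=0$ on $T$.

### The symplectic form as a sum of two residues

Fix $W\in X$. On the ninefold $G=Gr(3,W)$, let $\mathcal U$ be the tautological bundle and $\mathcal O(1)=\Lambda^3\mathcal U^*$. Let $N=\mathrm{Hom}(\mathcal U,V/W)$, which has rank 12. Differentiating $\lambda|_U$ gives a map $s:N\to\mathcal O(1)$. It is surjective, since $\lambda(U,U,V)\neq0$. Hence the Koszul complex
$$K_j=\Lambda^jN\otimes\mathcal O(2-j)$$
is exact. Taking determinants gives $K_{12}=\omega_G\otimes(\det V)^{3}$, which the volume form identifies with $\omega_G$.

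Tangent vectors $\varphi,\varphi'\in T_WX\subset\mathrm{Hom}(W,V/W)$ give sections of $N$ killed by $s$. So $\varphi\wedge\varphi'$ is a section of $\mathcal Z=\ker(K_2\to K_1)$. The resolution $0\to K_{12}\to\dots\to K_3\to\mathcal Z\to0$ has a connecting map
$$H^0(G,\mathcal Z)\to H^9(G,\omega_G)=\mathbb C .$$
Let $\tau(\varphi,\varphi')$ be the image of $\varphi\wedge\varphi'$. The construction works in families, so $\tau$ is a holomorphic 2-form on $X$.

Now let $W=A+B$ be a side of a regular triangle. Then $N=N'\oplus\mathcal U^*$, where $N'=\mathrm{Hom}(\mathcal U,C)$. Accordingly $s=(s',s'')$, where $s''(\xi)=\xi\wedge\mu$.

*The only zeros of $s'$ are $A$ and $B$.* (Two such zeros also occur in the study of nodal sections in [DV].) These points are simple zeros, since the derivatives of $s'$ there are $\beta_A$ and $\beta_B$. The zero set $\{U:\lambda(U,U,C)=0\}$ is invariant under the group $\mathbb C^*$ scaling $B$. Its fixed points are the subspaces $A'\oplus B'$ with $A'\subset A$, $B'\subset B$ and $\lambda(A',B',C)=0$. By (iii), these are only $A$ and $B$. Every orbit closure contains a fixed point, and $A,B$ are isolated zeros, so there are no other zeros.

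Taking the component of degree 3 in $\mathcal U^*$ defines maps
$$K_j\to\Lambda^{j-3}(N'(-1)),\qquad 3\le j\le12 .$$
They form a chain map from our resolution of $\mathcal Z$ to the Koszul resolution of $\mathcal O_{\{A,B\}}$ given by $s'$. It is the identity on $K_{12}$.

Let $\xi,\xi'$ be the $e$-components of $\varphi,\varphi'$. The induced map $\mathcal Z\to\mathcal O_{\{A,B\}}$ sends $\varphi\wedge\varphi'$ to the function $r$ defined by
$$(\xi\wedge\xi')|_U=r(U)\,\mu|_U,\qquad U=A,B .$$
To see this, write $\varphi\wedge\varphi'$ locally as the boundary of a section of $K_3$, and compare components in $\Lambda^2U^*$ at a zero $U$ of $s'$.

The connecting map of the Koszul resolution of a set of simple zeros is the sum of the point residues [GH, Chapter 5, §4]. Therefore, up to a universal nonzero constant,
$$\tau(\varphi,\varphi')=\frac{r(A)}{\Delta(A,W)}+\frac{r(B)}{\Delta(B,W)}, \tag{1}$$
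where $\Delta(U,W)$ is the Jacobian determinant of $s'$ at $U$. Explicitly, choose bases $\mathbf a,\mathbf b,\mathbf c$ of $A,B,C$, and write $\beta_A$ as a $9\times9$ matrix in the induced bases. Then
$$\Delta(A,A+B)=\frac{\det\beta_A}{\mathrm{vol}(\mathbf a,\mathbf b,\mathbf c,e)^3}.$$
Taking for $\xi,\xi'$ a basis of $P_A$ shows that $\tau\ne0$. So we may take $\sigma=\tau$.

### Cancellation

Evaluate $\sigma_0+\sigma_1+\sigma_2$ on two tangent vectors to $T$, using (1). The vertex $A$ contributes to the sides $A+B$ and $A+C$, with the same numerator $r(A)$. Exchanging $B$ and $C$ transposes $\beta_A$ and changes the sign of the volume. Hence
$$\Delta(A,A+C)=-\Delta(A,A+B),$$
and the two contributions cancel. The same holds for $B$ and $C$. This proves case 2 for general $\lambda$. ∎

## 4. Double EPW sextics

Let $V=\mathbb C^6$, identify $\Lambda^6V$ with $\mathbb C$, and let $A\subset\Lambda^3V$ be a general Lagrangian subspace. We recall the construction from [OG, Theorem 1.1 and §§2–4].

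The space $A$ contains no nonzero decomposable vector. The locus
$$E=\{[v]\in\mathbb P(V):A\cap(v\wedge\Lambda^2V)\ne0\}$$
is a sextic $\{f=0\}$. The intersection has dimension 2 along the singular locus of $E$, which is a surface. Over $E_{\rm reg}$ it forms a line bundle $R$. The hyper-Kähler fourfold $X$ is a finite double cover of $E$, with involution $\iota$. Its part $X^\circ$ over $E_{\rm reg}$ is the étale cover defined by the 2-torsion bundle $R(3)$.

Thus a point of $X^\circ$, together with a vector $v$ representing its image, determines a nonzero vector
$$a=v\wedge\omega\in A .$$
It is homogeneous of degree 3 in $v$, and $\iota$ changes its sign.

The same statements hold for $A^\perp\subset\Lambda^3V^*$. They give a hyper-Kähler double cover $X^*$ of the sextic $E^*$ of hyperplanes $V_5\subset V$ with $A\cap\Lambda^3V_5\ne0$.

### The symplectic form

Since $a$ is not decomposable, $v\wedge\omega\wedge\omega\ne0$. Since $A$ is Lagrangian, $0=a\wedge da=v\wedge\omega\wedge dv\wedge\omega$. So the hyperplane that supports $a$ is the tangent hyperplane to $E$. After rescaling $f$, we get
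$$z\wedge v\wedge\omega\wedge\omega=df_v(z)\qquad(z\in V). \tag{2}$$
Indeed, the ratio of the two sides is a regular function on $X^\circ$, and $X\setminus X^\circ$ has codimension 2. For tangent vectors $\delta,\delta'$, the formula
$$a\wedge\delta v\wedge\delta'v=\sigma(\delta,\delta')\;v\wedge\omega\wedge\omega \tag{3}$$
defines a nonzero holomorphic 2-form on $X^\circ$. It extends to $X$ by Hartogs' theorem, so it is the symplectic form. Note that $\iota^*\sigma=-\sigma$. We define $\sigma^*$ on $X^*$ in the same way.

### Six collinear points

Consider a line $\mathbb P(V_2)$ transverse to $E$, with points $x_1,\dots,x_6\in X^\circ$ over its six intersection points. These data form a finite étale cover of an open subset of $Gr(2,V)$.

Choose a basis $e_1,e_2$ of $V_2$, and write
$$v_i=s_ie_1+t_ie_2,\qquad a_i=v_i\wedge\omega_i .$$
Give $\Lambda^2(V/V_2)$ the nondegenerate symmetric form $\langle w,w'\rangle=e_1\wedge e_2\wedge w\wedge w'$. The images $\bar\omega_i$ are pairwise orthogonal, since $a_i\wedge a_j=0$. Put $c_i=\langle\bar\omega_i,\bar\omega_i\rangle$. By (2), the differential of $f|_{V_2}$ at $v_i$ is $c_i(t_i\,ds-s_i\,dt)$. So $c_i\neq0$, and the $\bar\omega_i$ form a basis.

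The residue theorem on the line gives $\sum g(s_i,t_i)/c_i=0$ for every binary quartic $g$. It follows that
$$w_0=\sum\frac{s_i^2}{c_i}\bar\omega_i,\qquad w_1=\sum\frac{s_it_i}{c_i}\bar\omega_i,\qquad w_2=\sum\frac{t_i^2}{c_i}\bar\omega_i$$
span a maximal isotropic subspace. This subspace does not depend on $e_1,e_2$.

There are two families of maximal isotropic subspaces. One consists of the spaces $\Lambda^2(V_5/V_2)$, for hyperplanes $V_5\supset V_2$. Replacing one $x_i$ by $\iota x_i$ acts by a reflection, and so exchanges the families. Let $M$ be the union of the components of our cover on which the subspace is some $\Lambda^2(V_5/V_2)$. It is smooth of dimension 8.

Put $\sigma_i=x_i^*\sigma$ and $\Omega=\sigma_1+\dots+\sigma_6$. Wedging (3) with a vector of $V_2$ gives $c_i\sigma_i(\delta,\delta')=\langle\bar\omega_i,\delta v_i\wedge\delta'v_i\rangle$. Hence
$$\Omega(\delta,\delta')=\langle w_0,\delta e_1\wedge\delta'e_1\rangle+\langle w_1,\delta e_1\wedge\delta'e_2+\delta e_2\wedge\delta'e_1\rangle+\langle w_2,\delta e_2\wedge\delta'e_2\rangle. \tag{4}$$

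**Proposition 4.** *There are a morphism $y:M\to X^*$ and a locally constant function $c$ such that $\sigma_1+\dots+\sigma_6=c\,y^*\sigma^*$.*

*Proof.* Consider the elements $\alpha_0=\sum s_ia_i/c_i$ and $\alpha_1=\sum t_ia_i/c_i$ of $A$. Modulo $e_1\wedge e_2\wedge V$,
$$\alpha_0\equiv e_1\wedge w_0+e_2\wedge w_1,\qquad \alpha_1\equiv e_1\wedge w_1+e_2\wedge w_2 .$$
So they are independent and lie in $\Lambda^3V_5+e_1\wedge e_2\wedge V$, in which $\Lambda^3V_5$ is a hyperplane. After changing the basis of $V_2$, we may assume that $\alpha_0\in\Lambda^3V_5$. In particular, $V_5$ defines a morphism $M\to E^*$.

Suppose that $\alpha_1\in\Lambda^3V_5$ as well. Then $V_5$ lies on the singular surface of $E^*$, and $e_1\wedge e_2$ annihilates $A\cap\Lambda^3V_5$. This confines $V_2$ to a proper subvariety of $Gr(2,V_5)$, so it happens in dimension at most $2+5<8$. We work on the dense open set where it does not happen.

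Locally there is a holomorphic frame $e_1,\dots,e_6$ of $V$, with $V_5$ spanned by $e_1,\dots,e_5$, such that
$$(w_0,w_1,w_2)=(e_{45},e_{53},e_{34}),\qquad \alpha_0=e_{145}+e_{253},\qquad \alpha_1=e_{153}+e_{234}+e_{126},$$
where $e_{ij}=e_i\wedge e_j$, and so on. Indeed, choose $e_3,e_4,e_5$ modulo $V_2$ to get the first equality. Adjust their lifts to get the second, and use the third to choose $e_6$.

Write $de_i=\sum_j\theta_{ij}e_j$. Since $A$ is Lagrangian,
$$0=\alpha_1\wedge d\alpha_0=(\theta_{46}-\theta_{13}-\theta_{24})\,e_{123456},$$
$$0=\alpha_1\wedge d\alpha_1=-2(\theta_{36}+\theta_{14}+\theta_{25})\,e_{123456}.$$
The $\theta_{ij}$ with $i\le2<j$ form a coframe on $M$. So $\theta_{16},\theta_{26},\theta_{36},\theta_{46}$ are independent, and every component of $M$ dominates $E^*$. Write $\sim$ for equality up to an invertible function. Then (4) becomes
$$\Omega\sim(\theta_{13}+\theta_{24})\wedge\theta_{16}+(\theta_{14}+\theta_{25})\wedge\theta_{26}=\theta_{46}\wedge\theta_{16}-\theta_{36}\wedge\theta_{26}.$$

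Now apply (3) to $X^*$. Here $v=e_6^*$, $dv=-\sum\theta_{i6}e_i^*$, and $a\sim\alpha_0\wedge(\cdot)\sim e^*_{236}-e^*_{146}$. The coefficient of $e^*_{12346}$ gives
$$\sigma^*\sim\theta_{16}\wedge\theta_{46}-\theta_{26}\wedge\theta_{36}.$$

Thus $\Omega=c\,\sigma^*$ on a dense open subset of the double cover $M\times_{E^*}X^*$, for some invertible function $c$. Both forms are closed, so $dc\wedge\sigma^*=0$. As $\sigma^*$ has rank 4, we get $dc=0$. The covering involution changes the sign of $c$, so the double cover splits over a dense open subset of $M$. This gives $y$ as a rational map. It is a morphism because $M$ is normal and $X^*\to E^*$ is finite. ∎

### Proof of case 3

Replacing $x_1,x_2$ by $\iota x_1,\iota x_2$ is an involution of $M$. Let $y',c'$ be the composites of $y,c$ with it. Subtracting the two instances of Proposition 4 gives
$$2(\sigma_1+\sigma_2)=c\,y^*\sigma^*-c'\,y'^*\sigma^*. \tag{5}$$
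The map $(x_1,x_2):M\to X\times X$ is étale. So the left side of (5) is nondegenerate, and $(y,y')$ is an immersion.

By (U), there is a uniruled surface meeting $X^\circ$. Let $K$ be a smooth dense open subset of it contained in $X^\circ$. Then $\sigma|_K=0$. A general line through a smooth point of $E$ is transverse to $E$, so $x_2^{-1}(K)\subset M$ is nonempty. Let $T$ be one of its components. On $T$ the term $\sigma_2$ disappears from (5), and $x_1:T\to X$ is smooth with two-dimensional fibres.

We check that $y$ is nonconstant on each component of such a fibre. Let $\delta$ be a tangent vector killed by $dx_1$ and $dy$. Choose $e_1=v_1$, so that $\delta e_1\in V_2$. By Proposition 4 we have $\Omega(\delta,\cdot)=0$. By (4), this means
$$w_1\wedge\delta e_2=w_2\wedge\delta e_2=0\quad\text{in }\Lambda^3(V/V_2).$$
The bivectors $w_1,w_2$ are decomposable and independent. So $\delta e_2$ modulo $V_2$, and hence $\delta$, is confined to a line. Thus $y$ is nonconstant, and so is $y'$ by symmetry.

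Corollary 3 now applies to the closure of $(x_1,y,y')(T)$ in $X\times X^*\times X^*$. This proves case 3 for general $A$. ∎

## 5. From general members to all smooth members

**Lemma 5.** *In a smooth projective family of hyper-Kähler manifolds over an irreducible base $B$, if the very general fibre is surface decomposable, then every fibre is.*

*Proof.* Let $p_0,\dots,p_n$ be the projections of $X^{n+1}$. Call an irreducible $2n$-dimensional subvariety $Z\subset X^{n+1}$ *good* if

- $p_0(Z)=X$;
- $\dim p_i(Z)\le2$ for $i\geq1$;
- $\theta=\sigma_0-\sigma_1-\dots-\sigma_n$ vanishes on $Z$.

A good subvariety gives a decomposition by Lemma 1. Conversely, given a decomposition, let $S_i'$ be a component of a general fibre of $\Gamma\to\prod_{j\ne i}S_j$. This surface surjects onto $S_i$, and $\phi^*\sigma=\psi_i^*\eta_i$ on it. So a component of $\Gamma\times_{\prod S_i}\prod S_i'$ dominating $\Gamma$ has good image in $X^{n+1}$.

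Let $B_d\subset B$ be the constructible set over which there is a good subvariety of degree at most $d$. It is closed. Indeed, by properness of the relative Chow variety, good subvarieties of bounded degree specialize to an effective cycle, and some component of that cycle surjects onto $X$. Let $h$ be a relative Kähler form and $H=\sum h_i$. The other two conditions say that the semipositive forms $h_i^3H^{2n-3}$, for $i\ge1$, and $\theta\bar\theta H^{2n-2}$ have integral zero. This passes to the limit cycle, and then to each of its components.

The countably many closed sets $B_d$ cover the very general points of $B$. So one of them equals $B$. ∎

The parameter spaces in cases 1–3 are irreducible, so Lemma 5 completes the proof of the theorem.
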